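\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{restated}{Theorem 1}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\rot}{\mathsf{rot}}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\FPT}{\textsf{FPT}}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\RD}{\textsc{Rotation Distance}}
\newcommand{\Search}{\mathsf{Search}}

\title{A short proof that computing distances is FPT\\ on graph associahedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The vertices of the graph associahedron of a connected graph $G$ are the elimination trees of $G$, and its edges are the rotations between them. Cunha, Sau, Souza, and Valencia-Pabon [ICALP 2025] showed that one can decide in time $f(k)\cdot|V(G)|$ whether two elimination trees are at distance at most $k$, where $f$ is a tower of exponentials of height $\Ocal(k^2)$. We give a short, self-contained proof of their theorem, which also lowers $f(k)$ to $\Ocal((2k^2)^{3k})$. It rests on one fact. If a vertex has the same set $W$ of descendants in both trees, then a shortest rotation sequence uses that vertex only if two neighbors of $W$ become incomparable along the way. A plain bounded search tree then finds the vertices that are used.
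\end{abstract}

\section{Introduction}\label{sec:intro}

To build an \emph{elimination tree} of a connected graph $G$, pick any vertex $v$ as the root, build an elimination tree of each connected component of $G-v$, and make the roots of these trees the children of $v$. A \emph{rotation} exchanges the order in which a vertex and one of its children are picked (cf.\ Definition~\ref{def:rotation}). The \emph{rotation distance} $\dist(T,T')$ is the least number of rotations leading from an elimination tree $T$ to an elimination tree $T'$. It is the distance in the skeleton of a polytope, the \emph{graph associahedron} of $G$~\cite{CD06,Pos09}, which is the classical associahedron when $G$ is a path and the permutahedron when $G$ is complete.

\paragraph{Related work on graph associahedra.}
Computing the rotation distance is \NP-hard, as shown by Ito et al.~\cite{Ito23} for general graphs and by Dorfer~\cite{Dor26} for paths. It takes polynomial time on complete split graphs~\cite{CPV24}. On paths, the problem has long been known to be fixed-parameter tractable (\FPT) with respect to the distance~\cite{CS09}; see also~\cite{Luc10,LX25}. Aichholzer, Dorfer, and Kobbe~\cite{ADK26} recently gave a simple \FPT\ algorithm for another generalization of the path case, the flip distance between triangulations of a point set. It relies on each edge interacting directly with at most four others, whereas a vertex of an elimination tree may have any number of children.

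For arbitrary graphs, fixed-parameter tractability is a theorem of Cunha, Sau, Souza, and Valencia-Pabon~\cite[Theorem~1]{CSSV25}, and theirs is the only proof we know of. They confine the rotations to a few balls of the initial tree, classify the vertices of these balls by recursively defined types, and mark a bounded number of vertices of each type. An exchange argument then moves any solution onto the marked vertices. The running time is $f(k)\cdot|V(G)|$ for a tower of exponentials $f$ of height $\Ocal(k^2)$.

\paragraph{Our results.}
We study the same problem as Cunha et al.

\begin{center}
\fbox{\begin{tabular}{@{}lp{0.72\textwidth}@{}}
\multicolumn{2}{@{}l}{\RD}\\[2pt]
\textbf{Instance:} & Elimination trees $T$ and $T'$ of a graph $G$, the graph $G$, and an integer $k\ge1$.\\
\textbf{Parameter:} & $k$.\\
\textbf{Question:} & Does $\dist(T,T')\le k$ hold?
\end{tabular}}
\end{center}

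We prove their theorem with the same linear dependence on $|V(G)|$ and a much smaller function of $k$.

\begin{theorem}\label{thm:main}
There is an algorithm that solves \RD\ in time $\Ocal\big((2k^2)^{3k}\cdot|V(G)|\big)$.
\end{theorem}

The balls, the types, the marking scheme, and the exchange argument are all replaced by one property of shortest rotation sequences (Lemma~\ref{lem:main}) and a branching rule that follows from it in a few lines (Lemma~\ref{lem:branch}).

We use no result of~\cite{CSSV25}, but we keep its general plan: start from the few vertices at which $T$ and $T'$ differ, extend them to a bounded set by looking at the neighborhoods of subtrees, and finish by brute force. The proof of Lemma~\ref{lem:main} is a normalization argument. This technique was introduced by Sleator, Tarjan, and Thurston~\cite{STT88} for the classical associahedron. The closest earlier statement is due to Manneville and Pilaud~\cite{MP15}, who showed that shortest paths in a graph associahedron preserve any common \emph{top} part of the two trees. Lemma~\ref{lem:main} treats a common set of descendants at any depth. Related projections of rotation sequences appear in~\cite{CLP18,CPV22,Ito23}. The description of elimination trees by vertex orderings in Section~\ref{sec:swaps} is standard (see for instance~\cite{PRW08,CMM22}), and we prove what we need of it.

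\paragraph{Organization.}
Section~\ref{sec:prelim} contains the definitions, and Section~\ref{sec:overview} explains the idea on an example. The proof of Theorem~\ref{thm:main} occupies Section~\ref{sec:algorithm}. Section~\ref{sec:further} lists two open questions.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Graphs.}
Throughout, $G$ is a simple connected graph with vertex set $V$, and $n=|V|$. For $S\subseteq V$, we write $G[S]$ for the subgraph induced by $S$, and $N(S)$ for the set of vertices outside $S$ that are adjacent in $G$ to a vertex of $S$. We call $S$ \emph{connected} if $G[S]$ is connected.

\paragraph{Rooted trees.}
Every vertex counts as its own ancestor and descendant; its other ancestors and descendants are \emph{strict}. We write $T(v)$ for the \emph{set} of descendants of $v$ in a rooted tree $T$. Two vertices are \emph{comparable} in $T$ if one is an ancestor of the other. The \emph{depth} of a vertex is its distance from the root.

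\begin{observation}\label{obs:subtree}
Let $T$ be an elimination tree of $G$ and let $v\in V$. Then $T(v)$ is connected, and $N(T(v))$ consists of strict ancestors of $v$. In particular, any two vertices of $N(T(v))$ are comparable in $T$.
\end{observation}

\begin{proof}
This is clear for the root. If $v$ has a parent $p$, then $T(v)$ is a component of $G[T(p)\setminus\{p\}]$. Hence it is connected and $N(T(v))\subseteq\{p\}\cup N(T(p))$, and we conclude by induction on the depth.
\end{proof}

\paragraph{Rotations.}
We use the usual definition, as in~\cite{CSSV25}.

\begin{definition}[rotation]\label{def:rotation}
Let $v$ be a child of $u$ in an elimination tree $T$ of $G$. \emph{Rotating} $uv$ produces the following elimination tree $\rot(T,uv)$. The vertex $v$ becomes a child of the parent of $u$, or the root if $u$ was the root. The vertex $u$ becomes a child of $v$. Each child $c$ of $v$ in $T$ with $u\in N(T(c))$ becomes a child of $u$. All other vertices keep their parents.
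\end{definition}

A \emph{rotation sequence} $\sigma$ of \emph{length} $\ell$ from $T$ to $T'$ consists of trees $T=T_0,T_1,\dots,T_\ell=T'$ with $T_i=\rot(T_{i-1},u_iv_i)$ for $1\le i\le\ell$. It \emph{uses} the vertices $u_i$ and $v_i$. We denote the set of used vertices by $U(\sigma)$, so that $|U(\sigma)|\le2\ell$. We say that $\sigma$ \emph{separates} two vertices if they are incomparable in at least one tree of $\sigma$.

\paragraph{Parameterized complexity.}
A problem with parameter $k$ is \FPT\ if it can be solved in time $f(k)$ times a polynomial in the input size, for a computable $f$; see~\cite{CFK15} for this notion and for bounded search trees. Running times refer to the word RAM. The trees are stored as arrays of parents, and $G$ may be given by adjacency lists or by an adjacency matrix. We access $G$ only to list the neighbors of a vertex, which takes time $\Ocal(n)$ in both cases. This is why the number of edges does not appear in Theorem~\ref{thm:main}.

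\section{Overview of the main ideas}\label{sec:overview}

Call a vertex \emph{bad} if its sets of descendants in $T$ and $T'$ differ, and \emph{good} otherwise. Every bad vertex has to be used, so a positive instance has at most $2k$ of them. If good vertices were never needed, brute force would finish the job.

The following example of Manneville and Pilaud~\cite{MP15} shows that they can be needed. Let $G$ be the star with center $w$ and leaves $a_1,\dots,a_6$. Let $T$ and $T'$ be the paths $a_1,\dots,a_6,w$ and $a_6,\dots,a_1,w$, read from the root, so that $w$ is good. A sequence that does not use $w$ can only transpose consecutive $a_i$'s, and needs $\binom62=15$ rotations. Lifting $w$ to the root and lowering it again takes only $12$. The detour pays off because it makes the neighbors of $T(w)=\{w\}$ incomparable.

We show that this is the only reason to use a good vertex: if a shortest sequence uses a good vertex $w$, then it separates two vertices $x,y\in N(T(w))$ (cf.\ Lemma~\ref{lem:main}). But to separate $x$ and $y$, it must use \emph{every} vertex $z$ with $x,y\in N(T(z))$. So we never have to choose between similar-looking vertices, which is what the types of~\cite{CSSV25} are for. We guess the pair $x,y$ among the vertices already known to be used, add any new such $z$, and repeat at most $2k$ times (cf.\ Lemma~\ref{lem:branch}).

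\section{Formal description of the algorithm}\label{sec:algorithm}

Fix an instance $(G,T,T',k)$. After defining bad vertices (Section~\ref{sec:bad}) and translating rotations into swaps (Section~\ref{sec:swaps}), we prove the main lemma (Section~\ref{sec:main}), derive the branching rule (Section~\ref{sec:branch}), and analyze the algorithm (Section~\ref{sec:wrap}).

\subsection{Good and bad vertices}\label{sec:bad}

The following definition compares sets of descendants, while the one in~\cite{CSSV25} compares parents and children.

\begin{definition}[bad vertices]
A vertex $v$ is \emph{good} if $T(v)=T'(v)$, and \emph{bad} otherwise. The set of bad vertices is denoted by $B$.
\end{definition}

\begin{observation}\label{obs:unused}
Let $\sigma$ be a rotation sequence from $T$ to $T'$. If $z\notin U(\sigma)$, then $R(z)=T(z)$ for every tree $R$ of $\sigma$. In particular, $B\subseteq U(\sigma)$.
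\end{observation}

\begin{proof}
Rotating $uv$ rearranges only the subtree of $u$, and the subtrees hanging from $u$ and $v$ stay intact. Hence only $u$ and $v$ change their sets of descendants.
\end{proof}

\subsection{Rotations as swaps in an ordering}\label{sec:swaps}

An \emph{ordering} is a linear order of $V$. It is an \emph{ordering of} an elimination tree $R$ if every parent in $R$ precedes its children. Each ordering $\pi$ is an ordering of exactly one elimination tree $T_\pi$, obtained by always picking the first vertex of the current component as its root.

\begin{definition}[paid and free swaps]
A \emph{swap} exchanges two consecutive vertices $u,v$ of an ordering. Its \emph{suffix} is the set $A$ consisting of $u$, $v$, and all later vertices. The swap is \emph{paid} if $u$ and $v$ lie in the same component of $G[A]$, and \emph{free} otherwise.
\end{definition}

\begin{lemma}\label{lem:swap}
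Let $u$ immediately precede $v$ in an ordering $\pi$, and let $\pi'$ result from swapping them. The swap is paid if and only if $v$ is a child of $u$ in $T_\pi$. If it is paid, then $T_{\pi'}=\rot(T_\pi,uv)$. If it is free, then $T_{\pi'}=T_\pi$.
\end{lemma}

\begin{proof}
Let $R=T_\pi$ and let $A$ be the suffix. We have $R(u)\subseteq A$, and by Observation~\ref{obs:subtree} the set $R(u)$ is connected and $N(R(u))\cap A=\emptyset$. So $R(u)$ is the component of $G[A]$ containing $u$, and the swap is paid exactly when $v\in R(u)$. As no vertex lies between $u$ and $v$ in $\pi$, this means that $v$ is a child of $u$.

Only the pair $u,v$ changes its order. Hence, if the swap is free, $\pi'$ is still an ordering of $R$. If it is paid, the rotation removes the parent--child pair $(u,v)$. The pairs it creates have the form $(v,u)$, $(p,v)$, or $(u,c)$, where $p$ is the parent of $u$ and $c$ is a child of $v$ in $R$. All of these are in the right order in $\pi'$, so $\pi'$ is an ordering of $\rot(R,uv)$.
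\end{proof}

Thus a sequence of swaps yields a rotation sequence, with one rotation for each paid swap. Every rotation sequence arises in this way.

\begin{lemma}\label{lem:lift}
Let $\sigma$ be a rotation sequence from $T$ to $T'$. There is a sequence of swaps from an ordering of $T$ to an ordering of $T'$ that visits only orderings of trees of $\sigma$, and whose paid swaps perform exactly the rotations of $\sigma$.
\end{lemma}

\begin{proof}
For the $i$-th rotation $u_iv_i$, take a preorder of $T_{i-1}$ that visits $v_i$ first among the children of $u_i$. Then $u_i$ and $v_i$ are consecutive, and by Lemma~\ref{lem:swap} their swap is paid and gives an ordering of $T_i$.

It remains to join any two orderings $\pi,\rho$ of the same tree by free swaps. If $\pi\ne\rho$, then some two consecutive vertices of $\pi$ appear in the opposite order in $\rho$. Neither is the parent of the other, so their swap is free. It keeps the tree and decreases the number of pairs on which the two orderings disagree, and we repeat.
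\end{proof}

\subsection{Restricting the use of good vertices}\label{sec:main}

We come to the main lemma.

\begin{lemma}\label{lem:main}
Let $\sigma$ be a shortest rotation sequence from $T$ to $T'$. If $\sigma$ uses a good vertex $w$, then $\sigma$ separates two vertices of $N(T(w))$.
\end{lemma}

\begin{proof}
Let $\ell$ be the length of $\sigma$ and let $W=T(w)=T'(w)$. Suppose that $\sigma$ separates no two vertices of $N(W)$. We construct a shorter rotation sequence.

Let $\pi_0,\dots,\pi_m$ be the orderings visited by the swaps of Lemma~\ref{lem:lift}. For an ordering $\pi$, let $\hat\pi$ be the ordering that lists the three \emph{parts}
\[
V\setminus W,\qquad \{w\},\qquad W\setminus\{w\}
\]
one after the other, each in the order given by $\pi$. In both $T$ and $T'$, a parent never lies in a later part than its child. Hence $\hat\pi_0$ is an ordering of $T$, and $\hat\pi_m$ is an ordering of $T'$.

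Consider the swap from $\pi_{i-1}$ to $\pi_i$, say of $u$ and $v$. If $u$ and $v$ lie in different parts, then $\hat\pi_{i-1}=\hat\pi_i$. Otherwise they are consecutive in $\hat\pi_{i-1}$ too, and swapping them there gives $\hat\pi_i$. We call this second swap the \emph{copy} of the first.

\begin{claim}\label{claim:copy}
If the copy of a swap is paid, then so is the swap itself.
\end{claim}

\begin{proof}[Proof of claim]
Let $A$ and $\hat A$ be the suffixes of the swap and of its copy, and let $P$ be a path from $u$ to $v$ in $G[\hat A]$. If $u,v\in W\setminus\{w\}$, then $\hat A\subseteq A$ and we are done. So let $u,v\in V\setminus W$, in which case $\hat A=A\cup W$. We are again done if $P$ avoids $W$.

Otherwise, let $x$ be the vertex of $P$ just before its first vertex in $W$, and let $y$ be the vertex just after its last vertex in $W$. The subpaths from $u$ to $x$ and from $y$ to $v$ lie in $G[A]$, so it suffices to connect $x$ and $y$ in $G[A]$. Since $x,y\in N(W)$ and $R=T_{\pi_{i-1}}$ is a tree of $\sigma$, the vertices $x$ and $y$ are comparable in $R$ (possibly equal). By symmetry, assume that $y\in R(x)$. The set $R(x)$ is connected by Observation~\ref{obs:subtree}. It is contained in $A$, because $x\in A$ and $x$ precedes its strict descendants in $\pi_{i-1}$. So $x$ and $y$ are connected in $G[A]$.
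\end{proof}

The copies lead from an ordering of $T$ to an ordering of $T'$. At least one of the $\ell$ original paid swaps involves $w$, and it has no copy because $w$ is alone in its part. By Claim~\ref{claim:copy}, at most $\ell-1$ copies are paid. Lemma~\ref{lem:swap} now gives $\dist(T,T')\le\ell-1$, a contradiction.
\end{proof}

\subsection{Description of the branching rule}\label{sec:branch}

\begin{definition}[witness]
A vertex $z$ is a \emph{witness} of a pair $\{x,y\}$ of distinct vertices if $x,y\in N(T(z))$.
\end{definition}

Witnesses depend only on $G$ and on the initial tree $T$, so the algorithm can compute them.

\begin{lemma}\label{lem:branch}
Let $\sigma$ be a shortest rotation sequence from $T$ to $T'$, and let $B\subseteq X\subsetneq U(\sigma)$. Then there is a pair $\{x,y\}\subseteq X$ that has a witness outside $X$, and all of whose witnesses belong to $U(\sigma)$.
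\end{lemma}

\begin{proof}
Choose $w\in U(\sigma)\setminus X$ of minimum depth in $T$. As $B\subseteq X$, the vertex $w$ is good. By Lemma~\ref{lem:main}, there are $x,y\in N(T(w))$ that are incomparable in some tree $R$ of $\sigma$. Thus $w$ is a witness of $\{x,y\}$ outside $X$.

If a witness $z$ of $\{x,y\}$ were not used, Observation~\ref{obs:unused} would give $x,y\in N(R(z))$, and $x,y$ would be comparable in $R$ by Observation~\ref{obs:subtree}. So all witnesses of $\{x,y\}$ belong to $U(\sigma)$.

It remains to show that $x,y\in X$. By Observation~\ref{obs:subtree}, both are strict ancestors of $w$ in $T$, say with $x$ above $y$. We have $y\in T(x)$ and $y\notin R(x)$, so $R(x)\neq T(x)$. Next, $x\in N(T(y))$, because $x\notin T(y)$ and $x$ has a neighbor in $T(w)\subseteq T(y)$. On the other hand $x\notin N(R(y))$, because $x$ is not an ancestor of $y$ in $R$. So $R(y)\neq T(y)$. By Observation~\ref{obs:unused}, both $x$ and $y$ are used. They have smaller depth than $w$, and therefore lie in $X$.
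\end{proof}

This leads to the following recursive procedure $\Search(X)$, for $X\subseteq V$.

\begin{enumerate}
\item If $|X|>2k$, return \textsf{no}.
\item Try all rotation sequences of length at most $k$ that start at $T$ and use only vertices of $X$. If one of them ends at $T'$, return \textsf{yes}.
\item For each pair $\{x,y\}\subseteq X$ that has a witness outside $X$, pick \emph{one} such witness $z$ arbitrarily and call $\Search(X\cup\{z\})$. Return \textsf{yes} if one of these calls does, and \textsf{no} otherwise.
\end{enumerate}

\subsection{Wrapping up the proof}\label{sec:wrap}

\begin{restated}
There is an algorithm that solves \RD\ in time $\Ocal\big((2k^2)^{3k}\cdot|V(G)|\big)$.
\end{restated}

\begin{proof}
The algorithm computes $B$ and returns $\Search(B)$.

\medskip\noindent\emph{Correctness.}
The answer \textsf{yes} is given only after a sequence of length at most $k$ from $T$ to $T'$ has been found. Conversely, suppose that $\dist(T,T')\le k$ and let $\sigma$ be a shortest sequence, so that $|U(\sigma)|\le2k$. We show by induction on $|U(\sigma)\setminus X|$ that $\Search(X)$ returns \textsf{yes} whenever $B\subseteq X\subseteq U(\sigma)$. Such a call passes Step~1. If $X=U(\sigma)$, then Step~2 succeeds. Otherwise, if Step~3 is reached, the witness picked for the pair of Lemma~\ref{lem:branch} lies in $U(\sigma)\setminus X$, and the induction hypothesis applies to the corresponding call. By Observation~\ref{obs:unused}, we may take $X=B$.

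\medskip\noindent\emph{Running time.}
To compute $B$, number the vertices along a preorder of $T$, so that every set $T(v)$ is an interval (a device due to Day~\cite{Day85}). Then $v$ is good if and only if $T(v)$ and $T'(v)$ have the same minimum, maximum, and size. One bottom-up pass over each tree finds all these values in time $\Ocal(n)$.

Given a tree $R$ and a vertex $x$, the set $\{z : x\in N(R(z))\}$ can also be found in time $\Ocal(n)$: flag the neighbors of $x$ in $G$, propagate the flags bottom-up from children to parents, and unflag the ancestors of $x$. Hence it takes time $\Ocal(n)$ to perform a rotation or to list the witnesses of a pair. Comparing a tree with $T'$ takes time $\Ocal(n)$ as well.

Let $q=2k^2\ge2$. In a call that passes Step~1, the set $X$ contains at most $\binom{2k}{2}\le q$ pairs. Step~2 therefore explores at most $\sum_{i=0}^{k}q^i\le2q^k$ sequences, each nonempty one extending an earlier one by a single rotation. So the call takes time $\Ocal(q^kn)$, not counting its recursive calls that pass Step~1. Every level of the recursion adds a vertex to $X$, so at most $\sum_{i=0}^{2k}q^i\le2q^{2k}$ calls pass Step~1. The total time is $\Ocal(q^{3k}n)$.
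\end{proof}

\section{Further research}\label{sec:further}

Theorem~\ref{thm:main} gives a dependence of $2^{\Ocal(k\log k)}$ on the distance, while $2^{\Ocal(k)}$ is achievable when $G$ is a path~\cite{LX25}. We do not know whether a single-exponential algorithm exists for all graphs. Both Step~2 and Step~3 would have to be improved to obtain one along these lines.

Cunha et al.~\cite{CSSV25} ask whether \RD\ has a kernel of size polynomial in $k$, and our proof does not settle this. In a positive instance, at most $2k$ witnesses can belong to a pair that a shortest sequence separates. However, each new witness forms new pairs, so collecting the candidates of all branches gives no evident polynomial bound.

\begin{thebibliography}{99}

\bibitem{ADK26}
O.~Aichholzer, J.~Dorfer, and K.~Kobbe.
Simpler and faster fixed-parameter tractability for the triangulation flip distance.
arXiv:2612.31649, 2026.

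\bibitem{CLP18}
J.~Cardinal, S.~Langerman, and P.~P\'erez-Lantero.
On the diameter of tree associahedra.
\emph{Electronic Journal of Combinatorics}, 25(4), 2018. arXiv:1803.11427.

\bibitem{CMM22}
J.~Cardinal, A.~Merino, and T.~M\"utze.
Combinatorial generation via permutation languages. IV. Elimination trees.
arXiv:2106.16204, 2021.

\bibitem{CPV22}
J.~Cardinal, L.~Pournin, and M.~Valencia-Pabon.
Diameter estimates for graph associahedra.
\emph{Annals of Combinatorics}, 26, 2022. arXiv:2106.16130.

\bibitem{CPV24}
J.~Cardinal, L.~Pournin, and M.~Valencia-Pabon.
The rotation distance of brooms.
\emph{European Journal of Combinatorics}, 118, 2024. arXiv:2211.07984.

\bibitem{CD06}
M.~Carr and S.~L.~Devadoss.
Coxeter complexes and graph-associahedra.
\emph{Topology and its Applications}, 153(12):2155--2168, 2006.

\bibitem{CS09}
S.~Cleary and K.~St.~John.
Rotation distance is fixed-parameter tractable.
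\emph{Information Processing Letters}, 109(16):918--922, 2009.

\bibitem{CSSV25}
L.~F.~I.~Cunha, I.~Sau, U.~S.~Souza, and M.~Valencia-Pabon.
Computing distances is FPT on graph associahedra and W[2]-hard on hypergraphic polytopes.
arXiv:2504.18338. Extended abstract in \emph{Proc.\ ICALP 2025}, LIPIcs 334, article~63.

\bibitem{CFK15}
M.~Cygan, F.~V.~Fomin, {\L}.~Kowalik, D.~Lokshtanov, D.~Marx, M.~Pilipczuk, M.~Pilipczuk, and S.~Saurabh.
\emph{Parameterized Algorithms}. Springer, 2015.

\bibitem{Day85}
W.~H.~E.~Day.
Optimal algorithms for comparing trees with labeled leaves.
\emph{Journal of Classification}, 2:7--28, 1985.

\bibitem{Dor26}
J.~Dorfer.
Flip distance between triangulations of convex polygons is NP-complete.
arXiv:2602.22874, 2026.

\bibitem{Ito23}
T.~Ito, N.~Kakimura, N.~Kamiyama, Y.~Kobayashi, S.~Maezawa, Y.~Nozaki, and Y.~Okamoto.
Hardness of finding combinatorial shortest paths on graph associahedra.
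In \emph{Proc.\ ICALP 2023}, article~82. arXiv:2304.14782.

\bibitem{LX25}
H.~Li and G.~Xia.
An $\Ocal(3.82^k)$ time FPT algorithm for convex flip distance.
\emph{Discrete \& Computational Geometry}, 73(3):702--718, 2025.

\bibitem{Luc10}
J.~M.~Lucas.
An improved kernel size for rotation distance in binary trees.
\emph{Information Processing Letters}, 110(12--13):481--484, 2010.

\bibitem{MP15}
T.~Manneville and V.~Pilaud.
Graph properties of graph associahedra.
\emph{S\'eminaire Lotharingien de Combinatoire}, 73:B73d, 2015.

\bibitem{Pos09}
A.~Postnikov.
Permutohedra, associahedra, and beyond.
\emph{International Mathematics Research Notices}, 2009(6):1026--1106, 2009.

\bibitem{PRW08}
A.~Postnikov, V.~Reiner, and L.~Williams.
Faces of generalized permutohedra.
\emph{Documenta Mathematica}, 13:207--273, 2008.

\bibitem{STT88}
D.~D.~Sleator, R.~E.~Tarjan, and W.~P.~Thurston.
Rotation distance, triangulations, and hyperbolic geometry.
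\emph{Journal of the American Mathematical Society}, 1(3):647--681, 1988.

\end{thebibliography}

\end{document}
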